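\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb, hyperref}
\usepackage[top=1.25in, bottom=1.25in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\outcome}{\mathcal{O}}
\newcommand{\defterm}[1]{\textbf{#1}}
\newcommand{\reach}{\unrhd_R}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}
\title{Interval Parking Functions and Inversion Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A05, 06A07, 20F55}
\keywords{Interval parking function, inversion table, pseudoreachability, sorting order, middle order}

\begin{abstract}
An interval parking function determines two permutations, one by parking the cars from the left ends of their intervals and one by parking them, in reverse order, from the right ends.  Colaric, DeMuse, Martin and Yin proved that the transitive closure of the resulting relation on $\Sym_n$ is the bubble-sorting order, a product of chains lying between the left weak and Bruhat orders.  We give a short, self-contained proof of their theorem using inversion tables.  One direction comes from counting cars on one side of a vacant spot, and the other from changing the preference of a single car.
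\end{abstract}

\maketitle

\section{Introduction}

Parking functions go back to Konheim and Weiss~\cite{KW}; for a survey, see~\cite{Yan}.  Cars $1,\dots,n$ arrive in turn at a one-way street with spots $1,\dots,n$, and car $k$ takes the first vacant spot numbered $a(k)$ or higher.  When nobody is left without a spot, $a$ is a \defterm{parking function}, and the resulting assignment of spots to cars is a permutation, called its \defterm{outcome}.

Colaric, DeMuse, Martin and Yin~\cite{CDMY} introduced \defterm{interval parking functions} $(a,b)$, in which car $k$ also refuses to go beyond spot $b(k)$.  Such a pair has two outcomes: the outcome $x$ of $a$, and the outcome $y$ of $b$ when both the street and the line of cars are reversed.  The pairs $(x,y)$ obtained in this way are called \defterm{reachable}, and the transitive closure of this relation is called \defterm{pseudoreachability}.  The main theorem of that paper \cite[Thm.~7.2]{CDMY} identifies pseudoreachability with the \emph{bubble-sorting order} on $\Sym_n$, one of the sorting orders of Armstrong~\cite{Armstrong}.  Our purpose is to give a simpler proof of this theorem, which appears below as Theorem~\ref{thm:main}.

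The original proof, which is the only one we know of, matches the covering relations of the two orders.  It first shows that reachable pairs are comparable in Bruhat order \cite[Thm.~4.1]{CDMY}, and derives a criterion for reachability by counting the interval parking functions with given outcomes \cite[Thm.~5.2]{CDMY}.  It then uses two reductions from $\Sym_n$ to $\Sym_{n-1}$, each verified by cases \cite[Lemma~6.2, Prop.~7.1]{CDMY}, and a double induction showing that pseudoreachability is graded \cite[Prop.~6.4]{CDMY}.  We use none of these results.  The Bruhat property and the grading become consequences of the theorem (Corollary~\ref{cor:structure}).

Our argument runs as follows.  The bubble-sorting order is componentwise comparison of inversion tables (Lemma~\ref{lem:conormal}).  The key step, Proposition~\ref{prop:monotone}, compares the inversion tables of an \emph{arbitrary} reachable pair, one coordinate at a time, by looking at a single well-chosen vacant spot.  This removes any need to determine the covers of pseudoreachability in advance.  For the converse, Proposition~\ref{prop:swap} realizes each unit increase in the inversion table by a reachable pair.

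The order on inversion tables is not new.  Denoncourt~\cite{Denoncourt} studied it in terms of Lehmer codes, and Bouvel, Ferrari and Tenner~\cite{BFT} named it the \emph{middle order}; see Schwob~\cite{Schwob} for generalizations.  Its isomorphism with pseudoreachability is recorded, without a new proof, in the discussion of~\cite{CDMY} in \cite[\S2]{BFT}.  The transposition in Proposition~\ref{prop:swap} is the one that describes covers of the middle order in \cite[\S1]{BFT}, with positions and values interchanged.  What we add is the direct passage between the parking process and the inversion table.

\section{Preliminaries} \label{sec:prelim}

Our notation mostly agrees with~\cite{CDMY}.  We write $[p,q]=\{p,\dots,q\}$ and $[n]=[1,n]$, and $\geq_C$ is the componentwise order on integer vectors.  Permutations are written in one-line notation and composed from right to left.  Let $t_{ji}$ be the transposition of $j$ and $i$, and let $s_p=t_{p,p+1}$.  The \defterm{inversion table} of $x\in\Sym_n$ is $c(x)=(c_1(x),\dots,c_n(x))$, where
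\[c_i(x)=\#\{k<i:\ x(k)>x(i)\}\in[0,i-1].\]
Its entries sum to the \defterm{length} $\ell(x)$.  A word in $s_1,\dots,s_{n-1}$ with product $x$ has at least $\ell(x)$ letters, and is \defterm{reduced} if it has exactly that many.

The \defterm{Bruhat order} $\geq_B$ is generated by the relations $yt_{ji}>y$ with $\ell(yt_{ji})>\ell(y)$, and the \defterm{left weak order} $\geq_W$ by the relations $s_py>y$ with $\ell(s_py)>\ell(y)$.  Neither plays a role in the proof of the main theorem.

\section{Interval parking functions and reverse parking} \label{sec:parking}

Let $a,b\in[n]^n$.  We use the usual parking rule and its mirror image; each fails if some car finds no spot.
\smallskip

{\bf Algorithm~A:} The cars arrive in the order $1,\dots,n$.  Car $k$ takes the smallest vacant spot in $[a(k),n]$.

{\bf Algorithm~A*:} The cars arrive in the order $n,\dots,1$.  Car $k$ takes the largest vacant spot in $[1,b(k)]$.
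\smallskip

The outcome of a successful run is the permutation sending each car to its spot; for Algorithm~A it is denoted $\outcome(a)$.  Put $b^*=(n+1-b(n),\dots,n+1-b(1))$.  Relabeling both cars and spots by $k\mapsto n+1-k$ turns Algorithm~A on $b^*$ into Algorithm~A* on $b$, so the outcome of the latter is $\outcome(b^*)^*$.

\begin{definition}[\cite{CDMY}]
The pair $(a,b)$ is an \defterm{interval parking function} if Algorithm~A on $a$ parks every car $k$ within $[a(k),b(k)]$; that is, if it succeeds and $b\geq_C\outcome(a)$.  We write $x\reach y$, and call $(x,y)$ \defterm{reachable}, if $x=\outcome(a)$ and $y=\outcome(b^*)^*$ for some interval parking function $(a,b)$.  \defterm{Pseudoreachability}, written $\geq_P$, is the transitive closure of $\reach$.
\end{definition}

A permutation is its own outcome under either algorithm.  Hence $x\reach x$, and one may always take $a=x$ in the definition.  That is, for $x,y\in\Sym_n$,
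\begin{equation} \label{reach}
x\reach y \quad\iff\quad \text{Algorithm~A* has outcome $y$ on some $b\in[n]^n$ with $b\geq_Cx$.}
\end{equation}
For instance, $321\reach312$ and $312\reach213$, using $b=322$ and $b=313$.  However, $(321,213)$ is not reachable: if car~3 takes spot~3 and $b(2)\geq2$, then car~2 takes spot~2.  This example, from \cite[\S4]{CDMY}, shows why the transitive closure is needed.

\section{Reachability via inversion tables} \label{sec:tables}

This section contains the two halves of the proof.  The first rests on the familiar fact that a car never drives past a vacant spot, which also underlies the criterion in \cite[Thm.~5.2]{CDMY}.

\begin{prop} \label{prop:monotone}
If $x\reach y$, then $c(x)\geq_Cc(y)$.
\end{prop}

\begin{proof}
Choose $b$ as in~\eqref{reach} and fix $i\in[n]$.  We may assume that $c_i(y)>0$.  Let $m$ be the smallest of $y(1),\dots,y(i-1)$ that exceeds $y(i)$.  In Algorithm~A*, spot $m$ remains vacant while cars $n,\dots,i$ park.  Therefore, for every $k\geq i$,
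\begin{equation} \label{vacant}
x(k)\geq m \quad\implies\quad b(k)\geq m \quad\implies\quad y(k)\geq m.
\end{equation}
The permutations $x$ and $y$ have the same total number of entries $\geq m$.  By~\eqref{vacant}, $y$ has at least as many of them as $x$ in positions $i,\dots,n$, so
\[c_i(y)=\#\{k<i:\ y(k)\geq m\}\leq\#\{k<i:\ x(k)\geq m\}.\]
Since $y(i)<m$, the case $k=i$ of~\eqref{vacant} gives $x(i)<m$.  So the right-hand side is at most $c_i(x)$.
\end{proof}

For the second half, let $\epsilon_i$ denote the $i^{th}$ unit vector.

\begin{prop} \label{prop:swap}
Let $y\in\Sym_n$ and $j<i$.  Suppose that $y(j)$ is the largest of $y(1),\dots,y(i-1)$ that is less than $y(i)$, and let $z=yt_{ji}$ be the result of exchanging these two entries.  Then $c(z)=c(y)+\epsilon_i$ and $z\reach y$.
\end{prop}

\begin{proof}
The exchanged entries are consecutive elements of the set $\{y(1),\dots,y(i)\}$.  So the exchange raises $c_i$ by one, and it preserves the relative order of the first $i-1$ entries, hence also $c_k$ for $k<i$.  For $k>i$, it changes neither the $k^{th}$ entry nor the set of entries before it.  Thus $c(z)=c(y)+\epsilon_i$.

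Now put $b(j)=y(i)$ and $b(k)=y(k)$ for $k\neq j$, so that $b\geq_Cz$.  Run Algorithm~A* on $b$, and suppose that cars $n,\dots,k+1$ have parked according to $y$.  Then spot $y(k)$ is vacant.  If $k\neq j$, car $k$ takes it as its first choice.  If $k=j$, car $k$ takes it because all spots in $[y(j)+1,y(i)]$ are held by cars numbered $i$ or higher.  So the outcome is $y$, and $z\reach y$ by~\eqref{reach}.
\end{proof}

\begin{example}
Take $y=25143$ and $i=4$.  Then $j=1$, $z=45123$ and $b=45143$.  Cars $5,4,3,2$ get their first choices, and car~1 passes spots 4 and 3 to park in spot~2.  The inversion tables are $c(y)=(0,0,2,1,2)$ and $c(z)=(0,0,2,2,2)$.
\end{example}

\section{Pseudoreachability is the bubble-sorting order} \label{sec:main}

The bubble-sorting order is defined through a factorization that belongs to du~Cloux's theory of normal forms; see \cite[\S3.4, Example~3.4.3]{BB}.  Its relation to inversion tables is classical, and we include a proof for completeness.  Let $\sigma_k$ be the word $s_1\cdots s_k$.  Its suffix $s_j\cdots s_k$, which is empty when $j=k+1$, sends $k+1$ to $j$ and maps $[k]$ increasingly into $[k+1]$.

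\begin{lemma} \label{lem:conormal}
Each $x\in\Sym_n$ factors in exactly one way as $v_{n-1}\cdots v_1$ with $v_k$ a suffix of $\sigma_k$, and $v_k$ has $c_{k+1}(x)$ letters.  In particular, $c$ is a bijection from $\Sym_n$ to $[0,0]\times[0,1]\times\cdots\times[0,n-1]$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial.  For $n>1$, the factors $v_{n-2},\dots,v_1$ fix $n$, so $v_{n-1}$ must be the suffix sending $n$ to $x(n)$.  It has $n-x(n)=c_n(x)$ letters.  The permutation $v_{n-1}^{-1}x$ fixes $n$, and its first $n-1$ entries are in the same relative order as those of $x$.  Regard it as an element of $\Sym_{n-1}$ and apply induction.
\end{proof}

The word $v_{n-1}\cdots v_1$ has $\ell(x)$ letters, so it is reduced.  As in \cite[\S7]{CDMY}, it is called the \defterm{conormal form} of $x$, and the \defterm{bubble-sorting order} compares the vectors $\lambda(x)=(|v_{n-1}|,\dots,|v_1|)$ componentwise.

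\begin{theorem} \label{thm:main}
For all $x,y\in\Sym_n$,
\[x\geq_Py \quad\iff\quad c(x)\geq_Cc(y) \quad\iff\quad \lambda(x)\geq_C\lambda(y).\]
Thus pseudoreachability and the bubble-sorting order are the same relation.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:conormal} gives the second equivalence.  If $x\geq_Py$, then $c(x)\geq_Cc(y)$ by Prop.~\ref{prop:monotone} and transitivity of $\geq_C$.

Conversely, suppose that $c(x)\geq_Cc(y)$, and induct on $\ell(x)-\ell(y)$.  If $c(x)=c(y)$, then $x=y$ and we are done.  Otherwise, choose $i$ with $c_i(y)<c_i(x)$.  Then $c_i(y)<i-1$, so one of $y(1),\dots,y(i-1)$ is less than $y(i)$.  Prop.~\ref{prop:swap} now supplies $z\reach y$ with $c(x)\geq_Cc(y)+\epsilon_i=c(z)$.  By induction $x\geq_Pz$, and hence $x\geq_Py$.
\end{proof}

The structural properties established in~\cite{CDMY} follow quickly.

\begin{corollary} \label{cor:structure}
Pseudoreachability is a partial order, isomorphic to the product of chains with $2,\dots,n$ elements.  It is therefore a self-dual distributive lattice, and it is graded by length.  Moreover,
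\[x\geq_Wy \quad\implies\quad x\geq_Py \quad\implies\quad x\geq_By.\]
In particular, $\reach$ is antisymmetric, and $x\reach y$ implies $x\geq_By$.
\end{corollary}

\begin{proof}
The isomorphism is $c$, and the rank of $c(x)$ in the product of chains is $\sum_ic_i(x)=\ell(x)$.  If $\ell(s_py)>\ell(y)$, then $y(j)=p$ and $y(i)=p+1$ for some $j<i$, so $s_py=yt_{ji}\reach y$ by Prop.~\ref{prop:swap}.  If $x\geq_Py$, then the proof of Theorem~\ref{thm:main} passes from $y$ to $x$ by transpositions that increase length, so $x\geq_By$.
\end{proof}

\begin{remark} \label{rem:armstrong}
One can also check directly that this order is a sorting order in the sense of~\cite{Armstrong}.  Represent each $x$ by its lexicographically first reduced subword of $\sigma_{n-1}\cdots\sigma_1$; the sorting order compares these subwords by inclusion of their sets of positions.  Here we scan from right to left: of two subwords, the earlier is the one that uses the rightmost position at which they differ.  (Armstrong scans from left to right, which suits the right weak order.  Reversing words and inverting permutations interchanges the two conventions.)

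Inclusion of suffixes is comparison of their lengths, so it is enough to see that the first reduced subword for $x$ is the conormal form $v_{n-1}\cdots v_1$.  Suppose that another one comes earlier.  At the rightmost position where they differ, it uses a letter $s_p$ of some $\sigma_k$ lying outside the suffix $v_k$.  To the right of that position, both subwords spell $v_k\cdots v_1$.  Hence $u=v_{n-1}\cdots v_{k+1}$ has a reduced word ending in $s_p$, which means that $u(p)>u(p+1)$.  But $p\leq k$, and $u$ is increasing on $[k+1]$ because each $v_r$ maps $[r]$ increasingly into $[r+1]$.  This is a contradiction.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Armstrong}
D.~Armstrong, \emph{The sorting order on a Coxeter group}, J. Combin. Theory Ser.~A \textbf{116} (2009), 1285--1305; arXiv:0712.1047.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

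\bibitem{BFT}
M.~Bouvel, L.~Ferrari and B.~E.~Tenner, \emph{Between weak and Bruhat: the middle order on permutations}, Graphs Combin. \textbf{41} (2025); arXiv:2405.08943.

\bibitem{CDMY}
E.~Colaric, R.~DeMuse, J.~L.~Martin and M.~Yin, \emph{Interval parking functions}, Adv. in Appl. Math. \textbf{123} (2021), 102129.  Numbered references are to arXiv:2006.09321.

\bibitem{Denoncourt}
H.~Denoncourt, \emph{A refinement of weak order intervals into distributive lattices}, Ann. Comb. \textbf{17} (2013), 655--670; arXiv:1102.2689.

\bibitem{KW}
A.~G.~Konheim and B.~Weiss, \emph{An occupancy discipline and applications}, SIAM J. Appl. Math. \textbf{14} (1966), 1266--1274.

\bibitem{Schwob}
L.~Schwob, \emph{Middle orders: all distributive lattices between weak and Bruhat}, preprint, 2026; arXiv:2606.12129.

\bibitem{Yan}
C.~H.~Yan, \emph{Parking functions}, in Handbook of Enumerative Combinatorics, CRC Press, 2015, 835--893.

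\end{thebibliography}
\end{document}
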